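\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,dsfont}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\dist}{dist}
\makeatletter\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}\makeatother
\allowdisplaybreaks
\title{\bf Optimal approximation of geometric progressions modulo one by independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\blfootnote{{\bf keywords:} geometric progression, discrepancy, Koksma's theorem, strong approximation, law of the iterated logarithm, integral test}

\begin{abstract}
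Aistleitner proved that for increasing positive integers $s_n$ and almost all $x>1$ the discrepancy of $(\{\xi x^{s_n}\})_{n\geq1}$ obeys the same law of the iterated logarithm as that of an independent, uniformly distributed sequence. We show that the two sequences can be coupled so that their counting functions differ by $\mathcal{O}((\log N)^{3/2})$, uniformly over all intervals. For $s_n=n$ this error term is best possible, and we determine its dependence on $x$ up to an absolute factor. A weaker error term is obtained for separated real exponents in arbitrary order. Consequences include the exact integral test for the upper functions of the star-discrepancy, its exact lower limit, and Kolmogorov's limit law.
\end{abstract}

\section{Introduction and statement of results}

For a sequence $z=(z_n)_{n\geq1}$ in $[0,1)$, the \emph{discrepancy} of the first $N$ terms is
$$
D_N(z)=\sup_{0\leq a<b\leq1}\left|\frac1N\sum_{n=1}^N\one_{[a,b)}(z_n)-(b-a)\right|,
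$$
and the \emph{star-discrepancy} $D_N^*(z)$ is the same supremum restricted to $a=0$. The sequence is uniformly distributed modulo 1 precisely when these quantities tend to zero; see~\cite{dt,kn}.\\

The standard of comparison is an \emph{i.i.d.\ sequence}, by which we always mean a sequence $U=(U_n)_{n\geq1}$ of independent random variables having uniform distribution on $[0,1)$. Its discrepancy is known very precisely (see~\cite{sw} for the following results). Almost surely $z=U$ satisfies the Chung--Smirnov law of the iterated logarithm (LIL)
\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac{\sqrt N D_N(z)}{\sqrt{\log\log N}}=\limsup_{N\to\infty}\frac{\sqrt N D_N^*(z)}{\sqrt{\log\log N}}=\frac1{\sqrt2},
\end{equation}
and Mogul'skii's law~\cite{mog}
\begin{equation}\label{mog}
\liminf_{N\to\infty}\sqrt{N\log\log N}\,D_N^*(z)=\frac{\pi}{\sqrt8}.
\end{equation}
By Chung's integral test~\cite{chung}, for every non-decreasing sequence $\lambda_N\to\infty$ we have almost surely
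\begin{equation}\label{test}
\sqrt N D_N^*(z)>\lambda_N\ \textrm{ infinitely often}\qquad\Longleftrightarrow\qquad\sum_{N=1}^\infty\frac{\lambda_N^2}{N}e^{-2\lambda_N^2}=\infty.
\end{equation}
Finally, Kolmogorov's limit law states that
\begin{equation}\label{kol}
\lim_{N\to\infty}\p\left(\sqrt N D_N^*(z)\leq t\right)=\sum_{k\in\Z}(-1)^ke^{-2k^2t^2},\qquad t>0.
\end{equation}

This paper is concerned with the sequence $X=(X_n)_{n\geq1}$ of fractional parts
$$
X_n=X_n(x)=\{\xi x^{s_n}\},\qquad \xi>0,\quad x>1.
$$
Koksma~\cite{kok} showed that for distinct positive integers $s_n$ it is uniformly distributed for almost all $x$. For increasing exponents, Erd\H os and Koksma~\cite{ek} and Cassels~\cite{cas} bounded the discrepancy by $N^{-1/2}$ times a power of $\log N$. The sharpest metric discrepancy result known to us is due to Aistleitner~\cite{ai}: if $(s_n)_{n\geq1}$ is a strictly increasing sequence of positive integers, then $X$ satisfies~\eqref{lil} for almost all $x>1$. His paper also contains a central limit theorem for $\sum f(X_n)$; for the connection with questions of Arnold see~\cite{arn}. Later work has addressed local statistics. Aistleitner and Baker~\cite{ab} proved that the pair correlation of $(\{x^n\})_{n\geq1}$ is Poissonian for almost all $x$, and Aistleitner, Baker, Technau and Yesha~\cite{abty} extended this to correlations of all orders and to a large class of real exponents.\\

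Each of these results shows that one particular statistic of $X$ behaves as in the independent case. Here we compare the two sequences themselves, by means of
$$
\Delta_N(z,z')=\sup_{0\leq a\leq1}\left|\sum_{n=1}^N\one_{[0,a)}(z_n)-\sum_{n=1}^N\one_{[0,a)}(z_n')\right|.
$$
This quantity is not normalized, and
\begin{equation}\label{transfer}
N|D_N^*(z)-D_N^*(z')|\leq\Delta_N(z,z'),\qquad N|D_N(z)-D_N(z')|\leq2\Delta_N(z,z').
\end{equation}
A \emph{coupling on $[A,B]$} is a probability space which carries an i.i.d.\ sequence $U$ and a random variable $x$ having uniform distribution on $[A,B]$. To recover Aistleitner's theorem one needs couplings with $\Delta_N(X,U)=o(\sqrt{N\log\log N})$. We determine how small $\Delta_N(X,U)$ can be made.

\begin{theorem}\label{th1}
Let $\xi,\delta>0$ and $1<A<B$, and let $(s_n)_{n\geq1}$ be positive real numbers with $s_{n+1}-s_n\geq\delta$ for all $n$. Then there is a coupling on $[A,B]$ for which
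$$
\limsup_{N\to\infty}\frac{\Delta_N(X,U)}{(\log N)^{3/2}}\leq\frac{300}{\sqrt{\delta\log A}}\qquad\textup{a.s.}
$$
\end{theorem}

\begin{theorem}\label{th2}
Let $\xi,\kappa>0$ and $B>1$, and let $(s_n)_{n\geq1}$ be increasing positive real numbers with $s_n\leq\kappa n$ for infinitely many $n$. Let $U$ be an i.i.d.\ sequence. Then almost surely, simultaneously for all $x\in(1,B]$,
$$
\limsup_{N\to\infty}\frac{\Delta_N(X(x),U)}{(\log N)^{3/2}}\geq\frac{c}{\sqrt{\kappa\log B}},
$$
where $c>0$ is an absolute constant.
\end{theorem}

For the geometric progression $(\xi x^n)_{n\geq1}$ and $B\leq A^2$ the two bounds agree up to an absolute factor. The best possible error term in this case is therefore of order
$$
\frac{(\log N)^{3/2}}{\sqrt{\log x}}.
$$

Koksma's theorem does not require increasing exponents. We can remove this assumption too, at the price of a larger error term, which we do not claim to be optimal.

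\begin{theorem}\label{th3}
Let $\xi,\delta>0$ and $1<A<B$, and let $(s_n)_{n\geq1}$ be positive real numbers with $|s_m-s_n|\geq\delta$ for $m\neq n$. Then there is a coupling on $[A,B]$ for which $\Delta_N(X,U)=\mathcal{O}(N^{1/2-1/250})$ a.s.
\end{theorem}

\begin{corollary}\label{co1}
Let $\xi$ and $(s_n)_{n\geq1}$ be as in Theorem~\ref{th3}, and let $\lambda_N\to\infty$ be non-decreasing. Then for almost all $x>1$ the sequence $z=(\{\xi x^{s_n}\})_{n\geq1}$ satisfies~\eqref{lil},~\eqref{mog} and~\eqref{test}. Moreover,~\eqref{kol} holds for the normalized Lebesgue measure on any interval $[A,B]\subset(1,\infty)$.
\end{corollary}

For example, for almost all $x>1$ the inequality
$$
2ND_N^*(X)^2>\log\log N+\gamma\log\log\log N
$$
has infinitely many solutions if $\gamma\leq2$, and only finitely many if $\gamma>2$. Note also that~\eqref{mog} bounds the discrepancy from below for all large $N$, whereas~\eqref{lil} does so only along a subsequence.

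\begin{corollary}\label{co2}
Under the assumptions of Theorem~\ref{th1}, the coupling can be chosen to carry also a Kiefer process $\mathcal{K}$, that is, a continuous centered Gaussian process with covariance $\E\,\mathcal{K}(a,t)\mathcal{K}(a',t')=(\min\{a,a'\}-aa')\min\{t,t'\}$, such that
$$
\sup_{0\leq a\leq1}\left|\sum_{n=1}^N\left(\one_{[0,a)}(X_n)-a\right)-\mathcal{K}(a,N)\right|=\mathcal{O}\left((\log N)^2\right)\qquad\textup{a.s.}
$$
\end{corollary}

It matters that the ratio $x$ is the random parameter. For the lacunary sequence $(\{2^n\xi\})_{n\geq1}$ with random $\xi$, the constant in the LIL differs from $1/\sqrt2$ (Fukuyama~\cite{fu}), so there not even the error $o(\sqrt{N\log\log N})$ can be achieved.\\

The proof in~\cite{ai} approximates block sums by martingale differences. Our argument is different, and has three main parts.
\begin{itemize}
\item Under a very small perturbation of $x$, the last few of the points $X_1,\dots,X_m$ move along a straight line in a torus, while the earlier ones hardly move. The starting point of this line is nearly uniform and nearly independent of its direction. Consequently $X_m$ cannot be predicted from a limited amount of information about $X_1,\dots,X_{m-1}$. This use of unpredictability is in the spirit of Nisan and Zuckerman~\cite{nz}. As in~\cite{abty}, oscillatory integrals are handled by counting zeros and applying van der Corput's lemma.
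\item We obtain $U$ by shuffling the binary digits of $X$, separately in every dyadic interval. The shuffle is that of MacLaren and Marsaglia~\cite{mm}, run backwards. It moves digits by about $\log N$ places. This changes the counting function by about $\sqrt{\log N}$ on each of about $\log N$ levels, which accounts for the exponent $3/2$. To show that the shuffled digits are nearly independent we split their density into terms of low and of high degree. A related splitting is used for pseudorandom generators in~\cite{fk,hlv}.
\item Theorem~\ref{th2} follows from a counting argument and a small ball estimate for i.i.d.\ points. An estimate of this kind is the core of Wei's solution of Tusn\'ady's problem in the plane~\cite{wei}. We prove the version we need. Like Wei's proof, ours exposes the points digit by digit and accumulates a gain on each level; accumulating gains over scales goes back to Schmidt~\cite{sch}.
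\end{itemize}

The plan of the paper is the following.
\begin{itemize}
\item Section~\ref{pre} contains notation and auxiliary results.
\item In Section~\ref{flow} we prove the approximation by a linear flow. In Section~\ref{auto} we deduce that a finite automaton of moderate size cannot distinguish $X$ from an i.i.d.\ sequence.
\item In Section~\ref{shuf} we define the shuffle. Section~\ref{distr} shows that its output is nearly independent, and Section~\ref{count} that it changes the counting function very little.
\item Sections~\ref{pf1},~\ref{pf2} and~\ref{pf3} contain the proofs of the theorems and corollaries.
\end{itemize}

\section{Preliminaries}\label{pre}

Up to the end of Section~\ref{pf1} we work under the assumptions of Theorem~\ref{th1}, with $x$ uniformly distributed on $[A,B]$, and we put
$$
\rho=A^\delta>1.
$$
Positive constants $c,C$, and the constants implied by ``$\ll$'' and ``$\mathcal{O}$'', may depend on $\xi,A,B,\delta$ and on a positive lower bound for the $s_n$, but on nothing else. We write $N=2^J$, where the integer $J$ is sufficiently large in terms of these parameters.\\

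A \emph{dyadic interval of level $j$} is an interval $[i2^{-j},(i+1)2^{-j})\subset[0,1)$. Those of level $J$ are called \emph{cells}. A function on $[0,1)^k$ is a \emph{step function} if it depends only on the cells which contain its arguments. Addition in $[0,1)^k$ is modulo 1, and $\|\cdot\|$ is the $L^2$-norm. \emph{Fair signs} are independent random variables taking the values $\pm1$ with probability $1/2$. The \emph{distance} of two probability measures is their total variation distance $\sup_E|\mu(E)-\nu(E)|$.

\begin{lemma}[{van der Corput, \cite[Chapter 1, Lemma 2.1]{kn}}]\label{vdc}
If $\phi$ is real-valued, and $\phi'$ is monotonic with $|\phi'|\geq\gamma>0$ on an interval, then the integral of $e^{2\pi i\phi}$ over this interval has modulus at most $1/\gamma$.
\end{lemma}

The next lemma is usually stated for finite point sets. It extends to measures by applying it to a random sample.

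\begin{lemma}[{Erd\H os--Tur\'an--Koksma, \cite[Theorem 1.21]{dt}}]\label{etk}
For a probability measure $\mu$ on $[0,1)^L$, an axis-parallel box $E$ and an integer $H\geq1$ we have
$$
|\mu(E)-\textup{vol}(E)|\leq\left(\frac32\right)^L\Bigg(\frac2H+\sum_{h\in\Z^L,~0<|h|_\infty\leq H}|\hat\mu(h)|\Bigg).
$$
\end{lemma}

The following is a standard consequence of maximal coupling (cf.\ Berbee~\cite{ber}).

\begin{lemma}\label{coup}
Let $W_1,W_2,\dots$ be random vectors and $\nu_1,\nu_2,\dots$ probability measures. Let $\ve_k$ be the distance between $\textup{law}(W_1,\dots,W_k)$ and $\textup{law}(W_1,\dots,W_{k-1})\otimes\nu_k$, and assume that $\sum\ve_k<\infty$. Then on an extension of the probability space there are independent vectors $W_k^*$ with laws $\nu_k$ such that almost surely $W_k^*=W_k$ for all large $k$.
\end{lemma}

\emph{Proof of Lemma~\ref{coup}:}~Conditionally on $W_1,\dots,W_{k-1}$, couple $W_k$ maximally with $\nu_k$, using a new independent random variable for each $k$. The resulting $W_k^*$ is independent of $W_1,\dots,W_{k-1}$ and of the earlier auxiliary variables, hence of $W_1^*,\dots,W_{k-1}^*$. Since $\p(W_k^*\neq W_k)=\ve_k$, the Borel--Cantelli lemma completes the proof.\\

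We need a bound for sublevel sets which does not depend on the number of terms. Its proof is the usual argument for lower bounds of Cartan type.

\begin{lemma}\label{sub}
Let $H\geq2$ and $p(x)=\sum_{j=0}^ka_jx^{-\lambda_j}$, where $\lambda_0=0$, $\lambda_{j+1}-\lambda_j\geq\delta$, $|a_0|\geq1$, and $|a_j|\leq H$ for all $j$. Then
$$
\p\left(|p(x)|\leq\ve\right)\ll(\log H)\,\ve^{c/\log H},\qquad0<\ve<1.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{sub}:}~On the half-plane $\Pi=\{\textup{Re}\,\zeta>\frac12\log A\}$, the function $f(\zeta)=\sum a_je^{-\lambda_j\zeta}$ is bounded by $H'=H/(1-\rho^{-1/2})$. The inequality of Montgomery and Vaughan~\cite[Corollary 2]{mv} gives
$$
\int_0^t\Big|\sum_jb_je^{-i\lambda_ju}\Big|^2du\geq\left(t-\frac{2\pi}\delta\right)\sum_j|b_j|^2
$$
for all complex $b_j$. Hence $|f(\zeta_0)|\geq1/2$ at some point $\zeta_0$ of the rectangle $E=[\log A,\log B]+i[0,4\pi/\delta]$.

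Fix a bounded open rectangle $\Omega\supset E$ whose closure lies in $\Pi$. Let $\zeta_1,\dots,\zeta_\nu$ be the zeros of $f$ in $\Omega$, with multiplicity, and let $\zeta_j^*$ be the reflection of $\zeta_j$ in the boundary of $\Pi$. The Blaschke factors $B_j(\zeta)=(\zeta-\zeta_j)/(\zeta-\zeta_j^*)$ satisfy $c|\zeta-\zeta_j|\leq|B_j(\zeta)|\leq1-c$ on $\Omega$. By the Schwarz lemma, $g=f/(H'B_1\cdots B_\nu)$ is bounded by 1 on $\Pi$. Evaluating at $\zeta_0$ gives $\nu\ll\log H$.

The function $-\log|g|$ is non-negative and harmonic on $\Omega$, and is at most $\log(2H')$ at $\zeta_0$. By Harnack's inequality it is $\mathcal{O}(\log H)$ on $E$. Thus, for a suitable $C$,
$$
\nu\leq C\log H\qquad\textrm{and}\qquad|f(\zeta)|\geq H^{-C}\prod_{j=1}^\nu|\zeta-\zeta_j|\quad\textrm{on }E.
$$
If $H^C\ve\geq1$, the lemma is trivial with $c=1/C$. Otherwise $|p(x)|\leq\ve$ forces $\log x$ to lie within $(H^C\ve)^{1/(C\log H)}=e\,\ve^{1/(C\log H)}$ of one of the $\nu$ zeros. This proves Lemma~\ref{sub}.

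\begin{lemma}\label{lac}
Let $\Omega_1,\dots,\Omega_k\geq1$ satisfy $\Omega_{i+1}\geq\rho\,\Omega_i$. Let $u$ be uniformly distributed on an interval of length 1, and let $Z$ be the number of $i$ with $\dist(u\Omega_i,\Z)\leq\eta$. If $k\eta$ is sufficiently small in terms of $\rho$, then $\E\rho^{Z/2}\leq2$.
\end{lemma}

\emph{Proof of Lemma~\ref{lac}:}~Splitting the indices into residue classes modulo an integer $l$ and using H\"older's inequality replaces $\rho$ by $\rho^l$. So we may assume $\rho\geq100$. The $i$-th condition defines a union of intervals of length $2\eta/\Omega_i$, and an interval of length $t$ meets at most $t\Omega_i+2$ of them. Hence the conditions with indices $i_1<\dots<i_d$ hold simultaneously with probability at most
$$
\frac{2\eta}{\Omega_{i_d}}(\Omega_{i_1}+2)\prod_{j=2}^d\left(\frac{2\eta\,\Omega_{i_j}}{\Omega_{i_{j-1}}}+2\right)\leq6\eta\prod_{j=2}^d\left(2\eta+2\rho^{-(i_j-i_{j-1})}\right).
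$$
Expanding $(1+\sqrt\rho)^Z$ as a sum over sets of indices, we obtain
$$
\E\rho^{Z/2}\leq1+6k\eta\sqrt\rho\,\sum_{d\geq0}\left(2k\eta\sqrt\rho+\frac{2\sqrt\rho}{\rho-1}\right)^d\leq2.
$$

\section{Approximation by a linear flow}\label{flow}

Let $\tau$ and $m$ be integers with
$$
J^{5/2}\leq\tau\leq N^{1/20},\qquad N^{1/3}<m\leq N,
$$
and set
$$
T=2^\tau,\qquad L=\left\lceil\frac{2\tau}{\log\rho}\right\rceil,\qquad\omega_n(x)=\frac{s_n}{s_m}x^{s_n-s_m}\quad(1\leq n\leq m).
$$
Thus $\omega_n$ is the derivative of $\xi x^{s_n}$ with respect to $\xi x^{s_m}$. On $[A,B]$ we have
\begin{equation}\label{om}
\omega_m=1,\qquad\omega_{n+1}\geq\rho\,\omega_n,\qquad|\omega_n'|\leq1/\log A.
\end{equation}
Let $\ell(x)$ be the number of $n\leq m$ with $T\omega_n(x)\geq N^{-20}$. By~\eqref{om} these are the last $\ell(x)$ indices, and $1\leq\ell(x)\leq L$. For $1\leq k\leq L$ and a function $f$ of $w=(w_{m-k+1},\dots,w_m)\in[0,1)^k$, define
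$$
\A_xf(w)=\frac1T\int_0^Tf(w+y\omega(x))\,dy,\qquad\partial f=f-\int_0^1f\,dw_m,
$$
where $\omega(x)=(\omega_{m-k+1}(x),\dots,\omega_m(x))$. We use $\partial$ in the same way for functions of $m$ variables.

\begin{lemma}\label{lin}
Let $F$ be a step function on $[0,1)^m$ with $|F|\leq2$. Then
$$
|\E F(X_1,\dots,X_m)|\leq\E\int_{[0,1)^{\ell(x)}}\ \max_{z\in[0,1)^{m-\ell(x)}}\big|\big(\A_xF(z,\cdot)\big)(w)\big|\,dw+\mathcal{O}(N^{-18}).
$$
\end{lemma}

\begin{lemma}\label{bias}
Let $1\leq k\leq L$, and let $f$ be a step function on $[0,1)^k$. Then
$$
\E\|\A_x\partial f\|^2\leq e^{-c\sqrt\tau}\|f\|^2.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{lin}:}~Divide $[A,B]$ into $T^2$ equal intervals, and let $Q$ be one of them. We first show that $\Theta(x)=(X_n(x))_{m-L<n\leq m}$ is very evenly distributed when $x$ ranges over $Q$. Put $H=T^{3L}$, so that $\log H\ll N^{1/10}$, and consider
$$
\phi(x)=\xi\sum_{m-L<n\leq m}h_nx^{s_n},\qquad h\in\Z^L,\quad0<|h|_\infty\leq H.
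$$
Let $s$ be the largest exponent with a non-zero coefficient. Then $s\gg N^{1/3}$, and $\phi'(x)=\xi sx^{s-1}p(x)$ with $p$ as in Lemma~\ref{sub}. So the set where $|p|\leq A^{-s/2}$ has measure $\ll\exp(-cN^{7/30})$.

By Rolle's theorem, a non-trivial linear combination of $L$ real powers of $x$ has fewer than $L$ positive zeros. Applying this to $p\pm A^{-s/2}$ and to $\phi''$, we split the rest of $Q$ into $\mathcal{O}(L)$ intervals on which $\phi'$ is monotonic and $|\phi'|\gg A^{s/2}$. Lemma~\ref{vdc} now gives
$$
\left|\int_Qe^{2\pi i\phi(x)}dx\right|\ll\exp(-N^{1/5}).
$$
There are $\exp(\mathcal{O}(N^{3/20}))$ vectors $h$. By Lemma~\ref{etk}, conditionally on $x\in Q$, the probability that $\Theta(x)$ lies in a given box differs from its volume by at most $T^{-2L}$. We apply this to the $T^L$ cubes of side $1/T$ which partition $[0,1)^L$. It follows that, conditionally on $x\in Q$, the vector $\Theta(x)$ can be coupled with a uniform point of $[0,1)^L$ which lies in the same cube with probability at least $1-1/T$.\\

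Now let $x_0$ be uniform on $[A,B]$. Conditionally on the interval $Q$ containing $x_0$, let $\theta$ be the uniform point just coupled with $\Theta(x_0)$, and let $x^*$ be an independent uniform point of $Q$. Then $(x^*,\theta)$ is uniformly distributed on $[A,B]\times[0,1)^L$. Let $y$ be uniform on $[0,T]$ and independent of $(x_0,x^*,\theta)$, and define $x_1$ by
$$
\xi x_1^{s_m}=\xi x_0^{s_m}+y.
$$
For every $n$, the density of $\xi x_0^{s_n}$ is monotonic on its support and is $\mathcal{O}(A^{-s_n})$. This has two consequences. First, the laws of $x_0$ and $x_1$ have distance $\ll TA^{-s_m}\ll1/T$. Second, each $X_n(x_0)$ has density $\mathcal{O}(1)$.

For $n\leq m$ and $v\geq\xi$, the second derivative of $v\mapsto\xi(v/\xi)^{s_n/s_m}$ has modulus at most $1/v$. By Taylor's formula and~\eqref{om},
$$
\xi x_1^{s_n}=\xi x_0^{s_n}+y\omega_n(x^*)+\mathcal{O}(1/T),\qquad1\leq n\leq m.
$$
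For $n\leq m-\ell(x^*)$ the displacement is at most $2N^{-20}$. The probability that some $X_n(x_0)$, $n\leq m$, is this close to a multiple of $1/N$ is $\mathcal{O}(N^{-18})$. For $n>m-\ell(x^*)$, outside an event of probability at most $1/T$, the point $X_n(x_1)$ is within $\mathcal{O}(1/T)$ of $\theta_n+y\omega_n(x^*)$ modulo 1. The latter points are uniformly distributed, so the probability that one of them is this close to a multiple of $1/N$ is $\mathcal{O}(LN/T)$. Therefore, with probability $1-\mathcal{O}(N^{-18})$,
$$
F\big(X_1(x_1),\dots,X_m(x_1)\big)=F\Big(\big(X_n(x_0)\big)_{n\leq m-\ell(x^*)},\ \big(\theta_n+y\omega_n(x^*)\big)_{m-\ell(x^*)<n\leq m}\Big).
$$
On the right-hand side we average over $y$ first, and then bound the modulus by the maximum over the first group of variables. This proves Lemma~\ref{lin}.\\

\emph{Proof of Lemma~\ref{bias}:}~The operator $\partial$ removes the Fourier coefficients with $h_m=0$. The operator $\A_x$ multiplies $\hat f(h)$ by a number of modulus at most $\min\{1,(T|h\cdot\omega(x)|)^{-1}\}$. Put $H=e^{\sqrt\tau}\geq N$.

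A step function $g$ of one variable satisfies
$$
|\hat g(h)|^2=\gamma_{h\bmod N}\left(\frac{\sin(\pi h/N)}{\pi h/N}\right)^2,\qquad\textrm{where }\gamma_b\geq0,\quad\sum_{b\bmod N}\gamma_b=\|g\|^2,
$$
and hence $\sum_{|h|>H}|\hat g(h)|^2\leq(N/H)\|g\|^2$. Using this in each variable, we see that the frequencies with $|h|_\infty>H$ contribute at most $(LN/H)\|f\|^2$.

If $|h|_\infty\leq H$ and $h_m\neq0$, then Lemma~\ref{sub} applies to $h\cdot\omega(x)$ with $\ve=T^{-1/2}$. The mean square of the multiplier is therefore $\ll T^{-1}+\sqrt\tau e^{-c\sqrt\tau}$. Since $\sqrt\tau\geq J^{5/4}$, Parseval's identity proves Lemma~\ref{bias}.

\section{Statistics computed by finite automata}\label{auto}

An \emph{automaton} consists of a finite set of states, an initial state and, for each $n\leq N$, a rule which determines a new state from the current state and the cell of the $n$-th input. We write $\Phi(z_1,\dots,z_N)$ for its final state.

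\begin{lemma}\label{aut}
Let $N^{1/3}\leq M\leq N$, and let $V$ be an i.i.d.\ sequence independent of $x$. For any automaton with at most $\exp(N^{1/50})$ states, the laws of
$$
\Phi(X_1,\dots,X_N)\qquad\textrm{and}\qquad\Phi(X_1,\dots,X_M,V_{M+1},\dots,V_N)
$$
have distance $\mathcal{O}(N^{-17})$.
\end{lemma}

\emph{Proof of Lemma~\ref{aut}:}~Take $\tau=\lfloor N^{1/20}\rfloor$. Fix a set of states, and let $F_m(z_1,\dots,z_m)$ be the probability that it contains $\Phi(z_1,\dots,z_m,V_{m+1},\dots,V_N)$. Then $F_m-F_{m-1}=\partial F_m$. The function $F_m(z,\cdot)$ of the last $k$ variables depends on $z$ only through the state after step $m-k$. We bound the maximum in Lemma~\ref{lin} by a sum over all states, and sum over the possible values $k\leq L$ of $\ell(x)$. Lemma~\ref{bias} and the Cauchy--Schwarz inequality give
$$
|\E\,\partial F_m(X_1,\dots,X_m)|\ll L\exp\left(N^{1/50}-c\sqrt\tau\right)+N^{-18}\ll N^{-18}.
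$$
Summation over $M<m\leq N$ proves Lemma~\ref{aut}.

\section{Shuffling binary digits}\label{shuf}

We begin with a single sequence $\ve=(\ve_i)_{i\geq1}$ of signs and an integer $K\geq1$. Choose \emph{labels} $b_1,b_2,\dots$ uniformly from $\{1,\dots,K\}$, independently of each other and of $\ve$. For $k\geq0$ define the \emph{pool} $\pi_k\in\{\pm1\}^K$ by
$$
\pi_k(b)=\ve_i,\qquad\textrm{where $i$ is the smallest index with $i>k$ and $b_i=b$}.
$$
Put $\ve_k'=\pi_k(b_k)$ for $k\geq1$. We call $Y=(\pi_0,\ve')$ the \emph{$K$-shuffle} of $\ve$. The pools $\pi_{k-1}$ and $\pi_k$ can differ only in the entry $b_k$, which equals $\ve_k$ in the first and $\ve_k'$ in the second. Writing $S(k)$ and $S'(k)$ for the partial sums of $\ve$ and $\ve'$, and $P(k)$ for the sum of the entries of $\pi_k$, we thus have
\begin{equation}\label{pool}
S'(k)-S(k)=P(k)-P(0).
\end{equation}

The shuffle is a rearrangement: $\ve_i=Y_{\beta(i)}$, where $\beta$ depends only on the labels and is almost surely a bijection. Indeed, if the label $b_i$ has not occurred before, then $\beta(i)$ is the place $b_i$ of $\pi_0$. Otherwise it is the place $i'$ of $\ve'$, where $i'$ is the last index before $i$ with the same label. In particular,
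\begin{equation}\label{unif}
\textrm{given $b_1,\dots,b_{i-1}$, the place $\beta(i)$ is uniformly distributed on a set of $K$ places.}
\end{equation}
Let $q$ denote the law of fair signs. If $\ve$ consists of a fixed word $\sigma\in\{\pm1\}^n$ followed by fair signs, then the law of $Y$ has the density
\begin{equation}\label{dens}
R_\sigma(Y)=\E_\beta\prod_{i=1}^n\left(1+\sigma_iY_{\beta(i)}\right)
\end{equation}
with respect to $q$. Put $\chi(\sigma,\sigma')=\int(R_\sigma-1)(R_{\sigma'}-1)\,dq$.

\begin{lemma}\label{chi}
\textup{(a)} For words $\sigma,\sigma'$ of lengths $n,n'$ we have $|\chi(\sigma,\sigma')|\leq e^{nn'/K}-1$.\\
\textup{(b)} The average of $\int R_\sigma^2\,dq$ over all words $\sigma$ of length $n$ is at most $e^{n/K}$.
\end{lemma}

\emph{Proof of Lemma~\ref{chi}:}~Let $\beta'$ be an independent copy of $\beta$. By~\eqref{dens},
\begin{equation}\label{two}
1+\chi(\sigma,\sigma')=\int R_\sigma R_{\sigma'}\,dq=\E\prod_{i\leq n,~i'\leq n':~\beta(i)=\beta'(i')}(1+\sigma_i\sigma'_{i'}).
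\end{equation}
If the product has $\mu$ factors, it differs from 1 by at most $2^\mu-1$. Conditioning on $\beta'$ and using~\eqref{unif}, we get $\E2^\mu\leq(1+n'/K)^n$. This gives (a).

For (b) take $\sigma'=\sigma$, and draw an arrow $i\to i'$ for each factor in~\eqref{two}. The resulting graph on $\{1,\dots,n\}$ is a disjoint union of directed paths and cycles, loops included. When we average the product over $\sigma$, each path contributes the factor 1 and each cycle the factor 2. Fix $\beta'$ and expose $b_1,b_2,\dots$ in turn. The arrow leaving $i$ closes a cycle only if it points to the first vertex of the path which currently ends in $i$. By~\eqref{unif} this has conditional probability at most $1/K$. So the average is at most $(1+1/K)^n$, which proves Lemma~\ref{chi}.\\

We now attach a sequence of signs to each dyadic interval $I$ of level less than $J$. An array $(\ve_I)_I$ of such sequences \emph{generates} a sequence of cells as follows. To find the next cell, start from $[0,1)$. In the current interval $I$ use up the first unused sign of $\ve_I$, and pass to the left half of $I$ if it is $+1$ and to the right half otherwise. Stop at level $J$. Since signs are inspected one at a time, an array of fair signs generates independent uniform cells, and given the first $n$ cells the unused signs are still fair.

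For a finite sequence $z$ in $[0,1)$, let $n_I(z)$ be the number of its terms in $I$. Let $\sigma_I(z)$ be the word which lists, for these terms in their order, the sign $+1$ for the left half of $I$ and $-1$ for the right half. Appending fair signs to all these words gives the \emph{completed array} of $z$. The first cells it generates are those of $z$. By the preceding remark, the completed array of a finite i.i.d.\ sequence consists of fair signs.\\

Set
\begin{equation}\label{par}
J_0=\lceil J^{1/8}\rceil,\qquad K_0=\lceil J^{7/4}\rceil,\qquad K_1=\left\lceil\frac{4J}{\log\rho}\right\rceil.
\end{equation}
An interval of level $j$ is \emph{coarse} if $j<J_0$, and \emph{fine} if $J_0\leq j<J$. Put $K_I=K_0$ for coarse and $K_I=K_1$ for fine intervals. Let $Y(z)=(Y_I)_I$ be obtained by applying independent $K_I$-shuffles to the sequences of the completed array of $z$. With respect to the law of fair signs, again denoted by $q$, it has the density
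$$
R(z,Y)=\prod_IR_I(z,Y),\qquad R_I(z,Y)=R_{\sigma_I(z)}(Y_I).
$$
This is a step function of $z$. Under $q$ the factors are independent and have mean 1.

\begin{lemma}\label{mart}
Let $z$ be a finite sequence.\\
\textup{(a)} We have $\int_0^1R((z,v),Y)\,dv=R(z,Y)$.\\
\textup{(b)} For every measurable $\psi$ with $|\psi|\leq1$ there is a function $\psi_z$ with $|\psi_z|\leq1$ such that, for all finite sequences $w$,
$$
\int\psi(Y)R((z,w),Y)\,dq=\int\psi_z(Y)R(w,Y)\,dq.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{mart}:}~By~\eqref{dens}, averaging $R_\sigma$ over the last letter of $\sigma$ deletes this letter. Averaging over the binary digits of $v$, from the $J$-th back to the first, gives (a).

For (b), note that $\sigma_I((z,w))$ is $\sigma_I(z)$ followed by $\sigma_I(w)$. Fix $I$ and put $k=n_I(z)$. Then $(\pi_k,(\ve_i')_{i>k})$ is the shuffle of $(\ve_i)_{i>k}$ with the labels $(b_i)_{i>k}$. From it, from $\sigma_I(z)$ and from the independent labels $b_1,\dots,b_k$ we can successively recover $\ve_k',\pi_{k-1},\ve'_{k-1},\dots,\pi_0$. So $Y((z,w))$ has the law of a random transformation of $Y(w)$ which does not depend on $w$. Averaging $\psi$ over this transformation defines $\psi_z$. This proves Lemma~\ref{mart}.

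\section{The distribution of the shuffled digits}\label{distr}

In this section and the next two, $J$ is even and
$$
\tau=\lceil J^{5/2}\rceil,\qquad M=\sqrt N+L,\qquad\eta=2^{-J_0}.
$$
Thus $L\ll J^{5/2}$, and $L^2\eta\to0$ as $J\to\infty$.

\begin{lemma}\label{main}
Let $\Gamma$ be the list of the cells of $X_1,\dots,X_{\sqrt N}$. The joint law of $\Gamma$ and $Y(X_{M+1},\dots,X_N)$ has distance $\mathcal{O}(N^{-8})$ from $\textup{law}(\Gamma)\otimes q$.
\end{lemma}

We will deduce this from the following estimate.

\begin{lemma}\label{key}
Let $M<m\leq N$ and $1\leq k\leq L$, and consider $R=R(w,Y)$ for $w=(w_{m-k+1},\dots,w_m)$. Then
$$
\E\left(\one_{\{\ell(x)\geq k\}}\iint|\A_x\partial R|\,dw\,dq\right)\ll N^{-10}.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{key}:}~We first remove a small set of points $w$. Let $R^{\textup{c}}$ be the product of the $R_I$ over the coarse intervals. If $w$ is uniform, then given the first $j$ digits of its terms, the words of level $j$ are independent and uniform, and their lengths add up to $k$. Applying Lemma~\ref{chi}(b) on the levels $J_0-1,\dots,0$ in turn, we get
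\begin{equation}\label{coarse}
\iint(R^{\textup{c}})^2\,dq\,dw\leq\exp(LJ_0/K_0)=\exp(\mathcal{O}(J^{7/8}))\leq N.
\end{equation}
Next put
$$
E(w)=\sum_{I\textrm{ fine}}\max\{n_I(w)-1,0\}.
$$
Then $E=\sum_nE_n$, where $E_n$ is the number of fine levels on which $w_n$ shares its interval with an earlier term of $w$. Given the earlier terms, $E_n\geq i$ has probability at most $L\eta2^{1-i}$ for $i\geq1$. Hence
\begin{equation}\label{exc}
\int2^{E(w)/2}\,dw\leq(1+5L\eta)^L\leq2.
\end{equation}
Let $G$ be the set of $w$ with $\int R^{\textup{c}}(w,Y)^2dq\leq N^{11}$ and $E(w)\leq20J$. By~\eqref{coarse} and~\eqref{exc} its complement has measure at most $3N^{-10}$. Since $R$ is a probability density in $Y$, and $\A_x\partial$ has norm at most 2 on $L^1$, replacing $R$ by $\one_GR$ costs at most $6N^{-10}$.\\

Put $r=\lceil J^{9/8}\rceil$ and expand
$$
\one_GR=\one_GR^{\textup{c}}\sum_{\mathcal{S}}\prod_{I\in\mathcal{S}}(R_I-1)=R^{\textup{low}}+R^{\textup{high}}.
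$$
Here $\mathcal{S}$ runs over all sets of fine intervals, and the two parts collect the terms with $|\mathcal{S}|\leq r$ and $|\mathcal{S}|>r$, respectively. Write $\chi_I(w,w')=\chi(\sigma_I(w),\sigma_I(w'))$. Under $q$, terms belonging to different sets $\mathcal{S}$ are orthogonal, even for different arguments $w,w'$. For $w,w'\in G$ we therefore have
\begin{equation}\label{orth}
\left|\int R^{\textup{high}}(w,Y)R^{\textup{high}}(w',Y)\,dq\right|\leq N^{11}\sum_{|\mathcal{S}|>r}\ \prod_{I\in\mathcal{S}}|\chi_I(w,w')|,
\end{equation}
and the same inequality holds for $R^{\textup{low}}$ with the sum over $|\mathcal{S}|\leq r$.\\

\emph{The terms of low degree.} Let $w\in G$. At most $LJ$ intervals have $n_I(w)>0$, and for all others $\chi_I(w,w)=0$. For $|\mathcal{S}|\leq r$ we have
$$
\sum_{I\in\mathcal{S}}n_I(w)^2\leq r+2E(w)+E(w)^2\ll J^2.
$$
By Lemma~\ref{chi}(a) it follows that
$$
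\iint(R^{\textup{low}})^2\,dq\,dw\leq N^{11}(LJ+1)^r\exp(\mathcal{O}(J^2/K_1))=\exp\left(\mathcal{O}(J^{9/8}\log J)\right).
$$
For each $Y$, the function $R^{\textup{low}}(\cdot,Y)$ is a step function which does not depend on $x$. So Lemma~\ref{bias} gives
\begin{equation}\label{low}
\E\iint|\A_x\partial R^{\textup{low}}|^2\,dw\,dq\leq\exp\left(\mathcal{O}(J^{9/8}\log J)-cJ^{5/4}\right)\leq N^{-20}.
\end{equation}

\emph{The terms of high degree.} Fix $x$ with $\ell(x)\geq k$. Let $Z=Z(w,w')$ be the number of intervals of level $J_0$ which contain both a term of $w$ and a term of $w'$. These intervals contain at most $Z+E(w)$ terms of $w$. Hence on each fine level at most $Z+E(w)$ intervals have $n_I(w)n_I(w')>0$. For these we use $nn'=1+(n-1)+(n'-1)+(n-1)(n'-1)$, and obtain for $w,w'\in G$
$$
\sum_{I\textrm{ fine}}n_I(w)n_I(w')\leq J(Z+E(w))+E(w)+E(w')+E(w)E(w')\leq JZ+460J^2.
$$
By Lemma~\ref{chi}(a), the inequality $1+2(e^t-1)\leq e^{2t}$ and~\eqref{par}, the right-hand side of~\eqref{orth} is at most
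$$
N^{11}2^{-r}\prod_{I\textrm{ fine}}\left(1+2|\chi_I(w,w')|\right)\leq N^{11}2^{-r}\exp\left(\frac{2JZ+920J^2}{K_1}\right)\leq N^C2^{-r}\rho^{Z/2}.
$$
The left-hand side of~\eqref{orth} vanishes unless $w,w'\in G$. Also, $\partial$ is an orthogonal projection which commutes with $\A_x$. Expanding the square and translating $w$, we get
\begin{equation}\label{sq}
\iint|\A_x\partial R^{\textup{high}}|^2\,dw\,dq\leq N^C2^{-r}\int_0^1\int_{-t}^{1-t}\int\rho^{Z(w,\,w+uT\omega(x))/2}\,dw\,du\,dt.
\end{equation}

Put $w'=w+uT\omega(x)$. Let $Z_1$ be the number of indices $n$ of $w$ with $\dist(uT\omega_n(x),\Z)\leq\eta$. Let $Z_2$ be the number of indices $n$ such that, for some $n'<n$, either $w_n$ and $w'_{n'}$, or $w_n'$ and $w_{n'}$, lie in the same interval of level $J_0$. Then $Z\leq Z_1+2Z_2$.

For fixed $u$, and given the earlier terms of $w$, an index is counted by $Z_2$ with probability at most $2L\eta$. Thus $\int\rho^{Z_2}dw\leq(1+2\rho L\eta)^L\leq2$.

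The number $Z_1$ does not depend on $w$. Since $\ell(x)\geq k$, all indices of $w$ satisfy $T\omega_n(x)\geq N^{-20}$. By~\eqref{om}, at most $1+20(\log N)/\log\rho$ of them have $T\omega_n(x)<1$, and Lemma~\ref{lac} applies to the others. Hence $\int_{-t}^{1-t}\rho^{Z_1/2}du\leq2\sqrt\rho\,N^{10}$.

So~\eqref{sq} is $\ll N^{C+10}2^{-r}\leq N^{-20}$. Together with~\eqref{low} and the Cauchy--Schwarz inequality, this proves Lemma~\ref{key}.\\

\emph{Proof of Lemma~\ref{main}:}~Let $\psi(\Gamma,Y)$ be measurable with $|\psi|\leq1$. For $M\leq m\leq N$ put
$$
F_m(z_1,\dots,z_m)=\int\psi\big(\Gamma(z),Y\big)\,R\big((z_{M+1},\dots,z_m),Y\big)\,dq,
$$
where $\Gamma(z)$ lists the cells of $z_1,\dots,z_{\sqrt N}$. The integrals of $\psi$ with respect to the two laws in the lemma are $\E F_N(X_1,\dots,X_N)$ and $\E F_M(X_1,\dots,X_M)$. By Lemma~\ref{mart}(a) we have $F_m-F_{m-1}=\partial F_m$.

Let $m>M$ and $k=\min\{\ell(x),m-M\}$. Since $m-\ell(x)>\sqrt N$, a point $z\in[0,1)^{m-\ell(x)}$ determines $\Gamma(z)$. By Lemma~\ref{mart}(b), the function $F_m(z,\cdot)$ therefore has the form $\int\psi_z(Y)R(w,Y)\,dq$, where $w$ consists of the last $k$ variables and $|\psi_z|\leq1$. Consequently
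$$
\max_z\big|\A_x\partial F_m(z,\cdot)\big|\leq\int|\A_x\partial R(\cdot,Y)|\,dq.
$$
We apply Lemma~\ref{lin}, and then Lemma~\ref{key} for each possible value of $k$. This gives $|\E\,\partial F_m(X_1,\dots,X_m)|\ll LN^{-10}$. Summation over $m$ proves Lemma~\ref{main}.

\section{The effect of the shuffle on the counting function}\label{count}

Let $z=(X_{M+1},\dots,X_N)$, let $(\ve_I)_I$ be its completed array, and let $(\ve_I')_I$ be the array contained in $Y(z)$. Define $z'$ by choosing a uniform point, independently, in each of the first $N-M$ cells generated by $(\ve_I')_I$.

\begin{lemma}\label{close}
With probability $1-\mathcal{O}(N^{-8})$ we have
$$
\max_{t\leq N-M}\Delta_t(z,z')\leq\frac{37J^{3/2}}{\sqrt{\log\rho}}.
$$
\end{lemma}

\emph{Proof of Lemma~\ref{close}:}~Fix $0\leq t\leq N-M$ and a cell $I_J$, and let $I_0\supset\dots\supset I_J$ be the dyadic intervals containing it. Let $n_j$ and $n_j'$ count the points in $I_j$ among the first $t$ terms of $z$ and of $z'$. For $j<J$ write $S_j,S_j',P_j$ for the sums in~\eqref{pool} which belong to $I_j$, and put
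$$
d_j=n_j'-n_j,\qquad e_j=S_j'(n_j')-S_j(n_j),\qquad\mu_j=\sup_{k\geq0}\left(|S_j'(k)-S_j'(n_j')|-\frac{|k-n_j'|}2\right).
$$
The differences of the counts in the two halves of $I_j$ are $(d_j\pm e_j)/2$, and $d_0=0$. By~\eqref{pool},
$$
|e_j|\leq\frac{|d_j|}2+\gamma_j,\qquad\textrm{where}\quad\gamma_j=\mu_j+|P_j(n_j)|+|P_j(0)|.
$$
Hence $|d_{j+1}|\leq\frac34|d_j|+\frac12\gamma_j$, so that both $\sum_{j<J}|d_j|$ and $\sum_{j<J}|e_j|$ are at most $2\sum_{j<J}\gamma_j$. If $a$ is the left endpoint of $I_J$, then $[0,a)$ is a disjoint union of left halves of some of the $I_j$. Therefore
\begin{equation}\label{det}
\left|\sum_{n\leq t}\left(\one_{[0,a)}(z_n)-\one_{[0,a)}(z_n')\right)\right|\leq2\sum_{j<J}\gamma_j.
\end{equation}

To estimate the pools, suppose first that $z$ is replaced by an i.i.d.\ sequence, so that $(\ve_I)_I$ consists of fair signs. The number $n_j$ is determined by $\ve_{I_0},\dots,\ve_{I_{j-1}}$. Given these sequences and all labels, $P_j(n_j)$ is a sum of $K_{I_j}$ fair signs. By~\eqref{par} we have $\sum_{j<J}K_{I_j}\leq5J^2/\log\rho$. Hence, for $\lambda>0$,
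$$
\E\exp\Big(\lambda\sum_{j<J}|P_j(n_j)|\Big)\leq2^J\exp\left(\frac{5\lambda^2J^2}{2\log\rho}\right).
$$
Optimizing $\lambda$ in Markov's inequality gives
\begin{equation}\label{pp}
\p\Bigg(\sum_{j<J}|P_j(n_j)|>\frac{9J^{3/2}}{\sqrt{\log\rho}}\Bigg)\leq2^Je^{-81J/10}\leq N^{-10}.
\end{equation}
Now fix the labels and the appended signs. Consider the automaton which stores, for each $j<J$, the current length of the word of $I_j$, the number $n_j$ once it is known, and the sum of the letters read so far which belong to the pool $\pi_{n_j}$ of $I_j$. It has at most $(2N+1)^{3J}$ states, and its final state determines all $P_j(n_j)$. By Lemma~\ref{aut}, the probability in~\eqref{pp} is therefore $\mathcal{O}(N^{-10})$ for the actual sequence $z$. The case $t=0$ covers the terms $P_j(0)$.\\

Next suppose that $(\ve_I')_I$ consists of fair signs. The number $n_j'$ is determined by $\ve'_{I_0},\dots,\ve'_{I_{j-1}}$. Given these sequences, $S_j'$ is a simple random walk in both directions from $n_j'$. For a simple random walk $S$, the process $\exp(\pm S(k)-k/2)$ is a supermartingale. So $\mu_j>v$ has conditional probability at most $4e^{-v}$, and $e^{\mu_j/2}$ has conditional mean at most 5. Thus
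\begin{equation}\label{mm}
\p\Big(\sum_{j<J}\mu_j>18J\Big)\leq5^Je^{-9J}\leq N^{-10}.
\end{equation}
Moreover, a given cell contains more than $J$ of at most $N$ i.i.d.\ points with probability at most $1/J!\leq N^{-10}$. This applies to $z'$ under the present assumption, and by Lemma~\ref{aut} it applies to $z$ up to an error $\mathcal{O}(N^{-17})$.

We take the union of all these exceptional events over the at most $N^2$ choices of $t$ and $I_J$. Then we remove the assumption on $(\ve_I')_I$ by Lemma~\ref{main}. With probability $1-\mathcal{O}(N^{-8})$, the right-hand side of~\eqref{det} is always at most $36J^{3/2}/\sqrt{\log\rho}+36J$, and moving $a$ within a cell changes the left-hand side by at most $J$. This proves Lemma~\ref{close}.

\section{Proof of Theorem~\ref{th1}}\label{pf1}

Put $N_k=2^{2^k}$, so that $N_{k-1}=\sqrt{N_k}$. For each large $k$ we carry out the construction of Section~\ref{count} with $J=2^k$ and $N=N_k$, using new auxiliary randomness. Let $(\tilde U_{M+1},\dots,\tilde U_N)=z'$. For $\sqrt N<n\leq M$, and for the finitely many initial indices, let the $\tilde U_n$ be new independent uniform variables. Write $W_k=(\tilde U_n)_{N_{k-1}<n\leq N_k}$, treating the initial indices as one further block.

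If $Y(z)$ had law $q$, then $W_k$ would be uniformly distributed. The earlier blocks depend only on the list $\Gamma$ from Lemma~\ref{main} and on their own auxiliary randomness. So the hypothesis of Lemma~\ref{coup} holds with uniform laws $\nu_k$ and $\ve_k\ll N_k^{-8}$. We obtain an i.i.d.\ sequence $U$ such that almost surely $U_n=\tilde U_n$ for all large $n$.\\

It remains to compare $X$ with $\tilde U$. Consider first the $L$ indices $\sqrt N<n\leq M$. By the Dvoretzky--Kiefer--Wolfowitz inequality (see~\cite{sw}), $L$ i.i.d.\ points satisfy
$$
\p\left(LD_L^*>J^{4/3}\right)\ll\exp(-2J^{8/3}/L)\leq\exp(-cJ^{1/6}).
$$
An automaton with $(N+1)^L$ states can store the cells of all these points, and the cells determine $LD_L^*$ up to $L/N$. By Lemma~\ref{aut}, outside an event of probability $\ll\exp(-cJ^{1/6})$, the two counting functions on this whole range differ by $\mathcal{O}(J^{4/3})$. The same bound holds for each of the $L$ initial segments of the range, and hence for all of them outside an event of probability $\ll L\exp(-cJ^{1/6})$.

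These probabilities and those from Lemma~\ref{close} are summable over $J=2^k$. So almost surely, for all large $k$, the counting functions of $X$ and $U$ on any initial segment of the $k$-th block differ by at most $38\cdot2^{3k/2}/\sqrt{\log\rho}$. For $N_{k-1}<n\leq N_k$ we have $2^k\leq2(\log n)/\log2$. Summing over the blocks gives
$$
\limsup_{n\to\infty}\frac{\Delta_n(X,U)}{(\log n)^{3/2}}\leq\frac{38}{1-2^{-3/2}}\left(\frac2{\log2}\right)^{3/2}\frac1{\sqrt{\log\rho}}\leq\frac{300}{\sqrt{\delta\log A}}\qquad\textup{a.s.}
$$
This proves Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th2}}\label{pf2}

In this section $N=K2^g$, where $K\geq50$ and $g\geq4$ are integers, and all constants are absolute. For $z,z'\in[0,1)^N$ let $d(z,z')$ be defined like $\max_{t\leq N}\Delta_t(z,z')$, but with $a$ restricted to multiples of $2^{-g}$. The following lemma is the small ball estimate mentioned in the introduction; compare~\cite{wei}.

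\begin{lemma}\label{ball}
There is an absolute constant $c_0>0$ with the following property. Let $U$ be uniform on $[0,1)^N$. Then there is a set $G$ with $\p(U\notin G)\leq4e^{-K/8}$ such that for every $z\in[0,1)^N$
$$
\p\left(U\in G,~d(U,z)\leq c_0g\sqrt K\right)\leq2\exp(-c_0g2^g).
$$
\end{lemma}

\emph{Proof of Lemma~\ref{ball}:}~Let $U'$ be an independent copy of $U$. For any set $G$, the square of the probability in question is at most
\begin{equation}\label{sym}
\p\left(U\in G,~d(U,U')\leq2c_0g\sqrt K\right).
\end{equation}
Let $\G_j$ be the sigma-algebra generated by the first $j$ binary digits of all $U_n$ and $U_n'$, and let $\mathcal{D}_j$ be the set of dyadic intervals of level $j$. For integers $0\leq t<2^g$ put
$$
D(t,a)=\sum_{n\leq Kt}\left(\one_{[0,a)}(U_n)-\one_{[0,a)}(U_n')\right).
$$
For a dyadic interval $I=[a,a')$ with left half $I^-$ and right half $I^+$, set
$$
d_I(t)=D(t,a')-D(t,a),\qquad f_I(t)=\frac{D(t,a)+D(t,a')}2,\qquad e_I=d_{I^-}-d_{I^+}.
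$$
A direct calculation gives
\begin{equation}\label{rec}
4(f_{I^\pm}-f_I)=\pm d_I+e_I.
\end{equation}

By a \emph{$j$-block} we mean a set $\{i2^j,\dots,(i+1)2^j-1\}$ of values of $t$. We construct intervals $I_j(t)\in\mathcal{D}_j$ such that $t\mapsto I_j(t)$ maps every $j$-block bijectively onto $\mathcal{D}_j$. Start with $I_0(t)=[0,1)$. Given the map $I_j$, every $(j+1)$-block contains, for each $I\in\mathcal{D}_j$, exactly two values $t<t'$ with $I_j(t)=I_j(t')=I$, one in each half. We call them a \emph{pair of level $j$}. Define $I_{j+1}$ by assigning $I^+$ to the one with the larger value of $d_I$ (to $t'$ in case of a tie), and $I^-$ to the other. Note that $I_{j+1}$ is $\G_j$-measurable. Put
$$
V_j=\sum_t\Big(f_{I_j(t)}(t)-2^{-j}\sum_{I\in\mathcal{D}_j}f_I(t)\Big).
$$
Then $V_0=0$ and $|V_g|\leq2^{g+1}d(U,U')$. By~\eqref{rec},
\begin{equation}\label{gain}
4(V_{j+1}-V_j)=\sum_{\textrm{pairs of level }j}|d_I(t')-d_I(t)|+W_j,
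\end{equation}
where
$$
W_j=\sum_{I\in\mathcal{D}_j}\sum_t\left(\one_{\{I_j(t)=I\}}-2^{-j}\right)e_I(t).
$$

The sum $W_j$ is a linear combination of the $2N$ fair signs given by the $(j+1)$-st digits. Up to sign, a point with index $n$ which lies in $I$ has the coefficient $\sum_{t\geq n/K}(\one_{\{I_j(t)=I\}}-2^{-j})$. This is $\G_j$-measurable, and it has modulus at most 1 because complete $j$-blocks contribute zero. Put $n_0=(g-2)2^{g-4}\geq g2^{g-5}$. By the Azuma--Hoeffding inequality,
\begin{equation}\label{az}
\p\Bigg(\sum_{j<g}W_j<-\frac{n_0\sqrt K}{80}\Bigg)\leq\exp\left(-\frac{n_0^2K}{80^2\cdot4Ng}\right)\leq\exp(-cg2^g).
\end{equation}

We now bound the first sum in~\eqref{gain} from below. Let $2\leq j<g$, and consider a $(j+1)$-block with first element $b$. For the $2^{j-1}$ values $t$ in its first quarter, the intervals $I_j(t)$ are distinct. So we can select, in a $\G_{j-1}$-measurable way, $2^{j-2}$ pairs with $t$ in the first quarter whose intervals have distinct parents in $\mathcal{D}_{j-1}$. Over all $j$ and all blocks, this selects $2n_0$ pairs. For a selected pair, the range $Kt<n\leq Kt'$ contains the range
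\begin{equation}\label{range}
K(b+2^{j-1})<n\leq K(b+2^j).
\end{equation}

Call the combination of a $(j+1)$-block and an interval of $\mathcal{D}_{j-1}$ \emph{poor} if fewer than $K/2$ of the points $U_n$ from~\eqref{range} lie in this interval. Their expected number is $K$, so by Chernoff's bound this has probability at most $e^{-K/8}$. There are $4n_0$ combinations in total. Let $G$ be the set where at most $n_0$ of them are poor. By Markov's inequality, $\p(U\notin G)\leq4e^{-K/8}$.

Call a selected pair \emph{rich} if the combination of its block and its parent interval is not poor. This is a $\G_{j-1}$-measurable property, and for $U\in G$ there are at least $n_0$ rich pairs. Given $\G_{j-1}$, the differences $d_I(t')-d_I(t)$ of the rich pairs of level $j$ depend on disjoint sets of digits, and so are independent. Each is a translate of a symmetric binomial variable with at least $K/2$ trials, whose atoms are at most $\sqrt{2/K}$. Call a rich pair \emph{successful} if $|d_I(t')-d_I(t)|>\sqrt K/10$. The conditional probability of failure is at most $(\sqrt K/5+1)\sqrt{2/K}\leq1/2$. Since $(1+e^{-1})/2\leq e^{-1/3}$, successive conditioning gives
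$$
\E\exp\left(\tfrac13\#\{\textrm{rich pairs}\}-\#\{\textrm{successful pairs}\}\right)\leq1.
$$
So the probability that $U\in G$ and fewer than $n_0/4$ pairs are successful is at most $e^{-n_0/12}$.

If $U\in G$ and neither this event nor the one in~\eqref{az} occurs, then~\eqref{gain} yields $4V_g\geq n_0\sqrt K/80$, and hence $d(U,U')\geq g\sqrt K/20480$. For sufficiently small $c_0$ the probability~\eqref{sym} is therefore at most $2\exp(-2c_0g2^g)$. This proves Lemma~\ref{ball}.\\

To prove Theorem~\ref{th2}, let $g$ be large and take
$$
K=\left\lfloor\frac{c_0g}{8\kappa\log B}\right\rfloor.
$$
Consecutive values of $N=K2^g$ eventually have ratio at most 3. Hence $s_N\leq3\kappa N$ for infinitely many $g$, and we consider only these $g$. The quantity $d(U,X(x))$ depends on $x$ only through the integers $\lfloor2^g\xi x^{s_n}\rfloor$, $n\leq N$. Each of them is non-decreasing in $x$. So, as $x$ runs through $(1,B]$, their list takes at most
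$$
1+N2^g\xi B^{3\kappa N}\leq B^{4\kappa N}\leq\exp(c_0g2^g/2)
$$
values, for large $g$. By Lemma~\ref{ball}, the probability that $d(U,X(x))\leq c_0g\sqrt K$ for some $x\in(1,B]$ is at most $4e^{-K/8}+2\exp(-c_0g2^g/2)$, which is summable in $g$. Thus almost surely, for all large $g$ under consideration and all $x\in(1,B]$,
$$
\max_{t\leq N}\Delta_t(X(x),U)>c_0g\sqrt K\geq\frac{c(\log N)^{3/2}}{\sqrt{\kappa\log B}}.
$$
Since $\Delta_t\leq t$, the maximizing $t$ tends to infinity with $g$. As $\log t\leq\log N$, this proves Theorem~\ref{th2}.

\section{Proof of Theorem~\ref{th3} and of the corollaries}\label{pf3}

\emph{Proof of Theorem~\ref{th3}:}~Let $N=2^J$ and $Q=2^{\lfloor J/110\rfloor}$. Let $\mathcal{N}_J$ be the set of $n\in(N/2,N]$ for which $s_n$ is not among the $\lceil N^{1/3}\rceil$ smallest of $s_1,\dots,s_N$. A \emph{box} is the product of a range of indices in $(N/2,N]$ and an interval which is a union of cells. Its \emph{count} for a sequence $z$ is the number of $n\in\mathcal{N}_J$ for which it contains $(n,z_n)$. Divide $(N/2,N]\times[0,1)$ into a grid of $Q\times Q$ equal boxes. Let $W_J$ be the table of their counts for $X$, and let $\nu_J$ be the law of this table for an i.i.d.\ sequence.

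Lemma~\ref{aut} involves only $N$ exponents, and its constants are uniform. So we may apply it to $s_1,\dots,s_N$ arranged in increasing order, with $M=\lceil N^{1/3}\rceil$. An automaton which reads the points in this order can compute $(W_1,\dots,W_J)$ with $(N+1)^{JQ^2}\leq\exp(N^{1/50})$ states, for large $J$. After the replacement in Lemma~\ref{aut}, the last table depends only on the new variables with indices in $\mathcal{N}_J$, which do not enter the earlier tables. Hence Lemma~\ref{coup} applies with $\ve_J\ll N^{-17}$, and gives independent tables $W_J^*$ which almost surely coincide with $W_J$ for large $J$.

Using new independent randomness, draw $(U_n)_{N/2<n\leq N}$ from the conditional law of an i.i.d.\ block given that its table is $W_J^*$, and let $U_1$ be an independent uniform variable. Then $U$ is an i.i.d.\ sequence.\\

Call a box \emph{thin} if its expected count for an i.i.d.\ sequence is at most $N/Q$. By Bernstein's inequality, the count of a thin box for $U$ deviates from this expected value by more than $J\sqrt{N/Q}$ with probability at most $2\exp(-J^2/4)$. By Lemma~\ref{aut} the corresponding probability for $X$ is $\mathcal{O}(N^{-17})$. There are at most $N^4$ boxes, so almost surely no such deviation occurs for large $J$.

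A box $(N/2,t]\times[0,a)$ is a disjoint union of grid boxes, on which the two counts agree, and of at most two thin boxes. Passing to arbitrary real $a$ adds at most the count of a box whose interval is a single cell; such a box is thin and has expected count at most 1. Restoring the indices outside $\mathcal{N}_J$, we obtain almost surely
$$
\max_{N/2<t\leq N}\ \sup_{0\leq a\leq1}\Bigg|\sum_{N/2<n\leq t}\left(\one_{[0,a)}(X_n)-\one_{[0,a)}(U_n)\right)\Bigg|\ll J\sqrt{N/Q}+N^{1/3}\ll N^{1/2-1/250}
$$
for all large $J$. Summation over $J$ proves Theorem~\ref{th3}.\\

\emph{Proof of Corollary~\ref{co1}:}~In the coupling of Theorem~\ref{th3}, by~\eqref{transfer}, the values of $\sqrt ND_N$ and of $\sqrt ND_N^*$ for $X$ and $U$ almost surely differ by $\mathcal{O}(N^{-1/250})$. This transfers~\eqref{lil},~\eqref{mog} and~\eqref{kol} from $U$ to $X$.

In~\eqref{test} we may replace $\lambda_N$ by $\min\{\lambda_N,\log N\}$. This does not affect the convergence of the series, nor, by~\eqref{lil}, the left-hand side. The error is then $o(1/\lambda_N)$. The sequences $\lambda_N\pm1/\lambda_N$ are eventually non-decreasing, and their series converge or diverge together with that of $\lambda_N$. Applying Chung's test for $U$ to these two sequences gives~\eqref{test} for $X$.

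Finally, a property of $x$ which holds almost surely in the coupling holds for almost all $x\in[A,B]$, and countably many such intervals cover $(1,\infty)$.\\

\emph{Proof of Corollary~\ref{co2}:}~By the theorem of Koml\'os, Major and Tusn\'ady~\cite{kmt} (see~\cite{cl} for a detailed proof), the asserted approximation holds on a suitable probability space with an i.i.d.\ sequence $U$ in place of $X$. In the coupling of Theorem~\ref{th1}, draw $\mathcal{K}$ from its conditional law given $U$, and use the triangle inequality.

\end{document}
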